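# The central limit theorem for Lempel–Ziv '78 on Markov and Gibbs sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of LZ78 phrases is asymptotically normal for every irreducible Markov source of finite order and positive entropy. This settles a problem of Jacquet and Szpankowski. We also prove it for Hölder Gibbs sources of full support, which have infinite memory and include hidden Markov sources with positive transition matrix. The variance is asymptotic to $\sigma^2n/\log^2n$ if the varentropy $\sigma^2$ is positive, and has order $n/\log^3n$ otherwise. For Markov sources we also obtain a Gaussian limit for the pointwise redundancy.

## 1. Introduction

LZ78 parses a text $X_1X_2\dots$ over a finite alphabet $\mathcal A$ into phrases. Each phrase is the shortest nonempty prefix of the remaining text that is not an earlier phrase. Let $M_n$ be the number of complete phrases in $X_1^n$.

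### Previous results

Aldous and Shields [1] proved a central limit theorem (CLT) for $M_n$ for unbiased memoryless bits. Jacquet and Szpankowski [2, 3] proved it for biased memoryless sources.

For Markov sources, Savari [4] bounded the redundancy, and Jacquet, Szpankowski and Tang [5] analysed a typical phrase. Leckey, Neininger and Szpankowski [6] and Leckey [7] proved CLTs for path lengths of digital trees built from *independent* Markov strings. Those results do not apply directly to LZ78, where each phrase influences the start of the next.

The strongest result I know for $M_n$ itself is due to Jacquet and Szpankowski [8]. They obtain large deviation bounds and the average redundancy, and show that the independent-string model is not asymptotically equivalent to LZ78. They record that the CLT has remained open since 1995 "despite several attempts".

### Sources

We consider two classes.

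**(M)** Markov sources of order $r\ge1$ and positive entropy whose $r$-blocks form an irreducible chain on a set $U\subseteq\mathcal A^r$. Zero transitions, periodicity and any initial law on $U$ are allowed.

**(G)** Sources with $|\mathcal A|\ge2$ in which a left-infinite past $y$ is followed by the letter $a$ with probability $g(a|y)\ge c>0$. For some $\theta\in(0,1)$ we require $|g(a|y)-g(a|y')|\le C\theta^k$ whenever $y,y'$ share their last $k$ letters. The initial past may have any law.

Class (G) contains every nonconstant output of a stationary finite Markov chain with positive transition matrix observed through a memoryless channel. Indeed, the filter forgets exponentially fast by Birkhoff's contraction theorem.

Logarithms are natural. Put
$$\iota_n=-\log P(X_1^n),\qquad h=\lim \frac{\mathbb E\iota_n}{n},\qquad \sigma^2=\lim\frac{\operatorname{Var}\iota_n}{n}.$$
We write $O_*(a)$ for a random variable whose $L^q$ norm is at most $C_qa$ for every $q\ge2$. Constants may depend on the source.

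### New results

**Theorem 1.** For every source in (M) or (G),
$$\frac{M_n-\mathbb EM_n}{\sqrt{\operatorname{Var}M_n}}\longrightarrow\mathcal N(0,1)$$
in distribution and with all moments. If $\sigma>0$, then $\operatorname{Var}M_n\sim\sigma^2n/\log^2n$. If $\sigma=0$, then $\operatorname{Var}M_n\asymp n/\log^3n$. In both cases
$$(M_n-\mathbb EM_n)\log\frac n{\log n}=\iota_n-hn+O_*\Big(\sqrt{n/\log n}\Big),\tag{1}$$
and almost surely
$$\limsup_{n\to\infty}\frac{(M_n-\mathbb EM_n)\log n}{\sqrt{2n\log\log n}}=\sigma.$$

Suppose the code length, in nats, is $\ell(M_n)+O(\log n)$, where $\ell(k+1)-\ell(k)=\log k+O(1)$. This covers the usual code, which spends $\lceil\log_2(k|\mathcal A|)\rceil$ bits on phrase $k$. The *pointwise redundancy* $R_n$ is the code length minus $\iota_n$.

**Theorem 2.** In (M) and (G), $R_n-\mathbb ER_n=O_*(\sqrt{n/\log n})$. In (M), $\operatorname{Var}R_n\asymp n/\log n$, and the standardized $R_n$ tends to $\mathcal N(0,1)$ in distribution and with all moments.

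For biased memoryless sources, this is on a finer scale than the redundancy CLT of [3], which subtracts $hn$ instead of $\iota_n$.

### Method

Let $L_k$ be the total length of the first $k$ phrases, and let $I_k=\iota_{L_k}$. Both theorems follow from two propositions.

**Proposition A.** In (M) and (G) there is a deterministic locally Lipschitz function $\Phi$, with $\Phi'(x)=\log x+O(1)$ for almost every large $x$, such that
$$\max_{k\le m}|I_k-\Phi(k)|=O_*(\sqrt m).$$

**Proposition B.** In (M) there are centred variables $\Gamma_m=O_*(\sqrt m)$, defined for large real $m$, with $\operatorname{Var}\Gamma_m\asymp m$ and $\Gamma_m/\sqrt{\operatorname{Var}\Gamma_m}\to\mathcal N(0,1)$. For every random index $k=m+o_P(\sqrt m)$,
$$I_k-\Phi(k)=\Gamma_m+o_P(\sqrt m).$$

Since $I_k\le Ck^2$, we may discard events of exponentially small probability. By dyadic summation, it suffices to prove Proposition A for the maximum over $m\le k\le2m$ with $m$ large.

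Parts of our argument resemble the treatment of size and path length in tries by Fuchs and Hwang [9]. They study a path length jointly with a count of linear variance, and remove the contribution of the Poisson sample size. They then normalize by the exact covariance, which may oscillate. We make a similar correction and normalize by the exact variance, with the counts of *tail symbols* from [8] in the role of the size. A flow-balance equation then shows that the dependence between phrases affects $I_k$ only on the smaller scale of these counts.

We also use exponential clocks as in [1], stacks in the manner of Diaconis and Fulton [10], and Lipschitz control of means as in [6]. Comparison with $\iota_n$ follows Kontoyiannis [11]. Section 4 uses a mean-field coupling of McKean's type.

## 2. Growth on weighted trees

Consider a rooted tree with root $\varnothing$, parent map $w\mapsto w^-$ and depth $|w|$. Write $v\le w$ if $v$ is $w$ or an ancestor of $w$. Give the nodes weights $p(w)$, with $p(\varnothing)=1$ and each weight equal to the sum of the children's weights. Assume that, for some $\rho<1$,
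$$p(w)\ge c\,p(w^-),\qquad p(w)\le C\rho^{|w|-|v|}p(v)\quad(v\le w).\tag{2}$$

The weights define a probability measure $p(dz)$ on rays. If $z_j$ denotes the node of $z$ at depth $j$, then
$$\sum_{w\ne\varnothing}p(w)F(w)=\int\sum_{j\ge1}F(z_j)\,p(dz).$$
On each ray, boundedly many weights lie in any dyadic interval, so the inner sums below are bounded by geometric series. We call this *summing along rays*.

For $0<x\le1$, let $V(x)$ be the set of minimal non-root nodes of weight at most $x$. Their weights lie in $[cx,x]$ and sum to $1$. There are $O(1/x)$ nodes in or above $V(x)$.

Let $E_w$ be independent standard exponential variables, and set
$$S_w=\sum_{\varnothing\ne v\le w}\frac{E_v}{p(v)},\qquad H_w=1+p(w)S_w.$$
By (2), $p(w)S_w$ is stochastically dominated by $C\sum_{i\ge0}\rho^iE_i$. Hence
$$\sup_w\|H_w\|_q<\infty,\qquad \inf_w\mathbb P(p(w)S_w\le\varepsilon)>0\quad(\varepsilon>0).\tag{3}$$

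Given *speeds* $b_w(s)\in[c,C]$, define arrival times by $\tau_\varnothing=0$ and
$$\int_{\tau_{w^-}}^{\tau_w}b_w(s)\,ds=E_w/p(w).$$
Then $\tau_w\asymp S_w$, with equality for unit speeds. The *frontier* $\partial_s=\{w:\tau_{w^-}\le s<\tau_w\}$ meets each ray $z$ in one node $w_z(s)$. Put
$$\langle\psi\rangle_s=\sum_{w\in\partial_s}p(w)\psi(w)=\int\psi(w_z(s))\,p(dz).$$
For unit speeds, the arrivals form a rate-one Poisson process. Each new node is chosen from the current frontier with probabilities $p(w)$.

**Lemma 1.** For any speeds, possibly random, $\log\big((1+s)p(w_z(s))\big)=O_*(1)$, uniformly in $z$ and $s\ge0$.

*Proof.* Let $x=(1+s)p(w)$. By (3), $\mathbb P(\tau_w>s)\le C/x$. If $w^-\ne\varnothing$, then
$$\mathbb P(\tau_{w^-}\le s)\le\mathbb P(E_{w^-}\le Cx)\le Cx.$$
If $w^-=\varnothing$, then $x\ge c$. Thus $\mathbb P(w\in\partial_s)\le C\min(x,1/x)$. Multiply by $|\log x|^q$ and sum along $z$. ∎

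**Lemma 2.** Let the speeds and $\psi$ be deterministic. Suppose that $|b_w-b_{w^-}|\le C\theta^{|w|}$ and $|\psi(w)-\psi(w^-)|\le C$ for $|w|\ge2$. Then, for $t,t'>0$,
$$\langle\psi\rangle_t-\mathbb E\langle\psi\rangle_t=O_*(t^{-1/2}),\qquad |\mathbb E\langle\psi\rangle_t-\mathbb E\langle\psi\rangle_{t'}|\le C|\log(t/t')|.$$

*Proof.* When $w$ arrives, its children replace it on the frontier. Therefore
$$\langle\psi\rangle_t=\langle\psi\rangle_0+\sum_{w\ne\varnothing}\alpha_wp(w)\mathbf 1\{\tau_w\le t\}$$
with bounded deterministic $\alpha_w$.

Condition on $(E_v)_{v\le w}$. For $v>w$, the conditional density of $\tau_v$ is
$$\pi_v(s)=p(v)b_v(s)\,\mathbb P(v\in\partial_s\mid\cdot)\le Cp(v)\min\Big\{1,\frac{H_w^2}{s^2p(v)^2}\Big\},$$
because $\tau_v\le CH_v/p(v)$ and $\mathbb E(H_v^2\mid\cdot)\le CH_w^2$. Summing along rays gives
$$\sum_{v>w}p(v)\pi_v(s)\le Cp(w)\min\{p(w),H_w/s\}.\tag{4}$$
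Taking $w=\varnothing$ proves the second claim.

For the first, reveal the $E_w$ in breadth-first order, and let $d_w$ be the Doob martingale differences of $\langle\psi\rangle_t$. To bound $d_w$, replace $E_w$ by an independent copy $E'_w$. Let $\tau\le\tau'$ be the two resulting families of times, and let $H$ be the larger value of $H_w$.

Only nodes $v\ge w$ are affected. The gap $\int_{\tau_v}^{\tau'_v}b_v$ is at most $H/p(w)$ for $v=w$. For $v>w$ it equals $\int_{\tau_{v^-}}^{\tau'_{v^-}}b_v$, which is at most $1+C\theta^{|v|}$ times the gap at $v^-$. So, with $\delta=CH/p(w)$, we have $\tau'_v-\tau_v\le\delta$ for all $v$, and also $\tau_w\le\delta$. The change in $\langle\psi\rangle_t$ is therefore at most
$$C\sum_{v\ge w}p(v)\mathbf 1\{t-\delta<\tau_v\le t\}.$$

Condition on the variables revealed up to $w$ and on $E'_w$. By (4), the mean of this sum is always at most $Cp(w)(1+tp(w))$. This is $O(p(w))$ if $p(w)\le1/t$, and $O(H^2/t)$ if $t<2\delta$. If $t\ge2\delta$, the term $v=w$ vanishes, and (4) gives the bound $C\delta p(w)H/t=O(H^2/t)$.

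Hence $\|d_w\|_q\le C_q\min\{p(w),1/t\}$. Burkholder's inequality and summation along rays yield
$$\Big\|\sum_wd_w\Big\|_q^2\le C_q\sum_w\min\{p(w),1/t\}^2\le C_q/t.\qquad∎$$

We also need a standard consequence of the Burkholder–Rosenthal inequality. Suppose real marks arrive at rate one, with predictable law $\mu_s$, and let $\mathcal M$ be their compensated sum. Then, for $q\ge2$,
$$\mathbb E\sup_{a\le s\le a+t}|\mathcal M_s-\mathcal M_a|^q\le C_q(1+t)^{q/2-1}\int_a^{a+t}\mathbb E\!\int|x|^q\mu_s(dx)\,ds.\tag{5}$$

## 3. Markov sources

### 3.1 Independent stacks

For $u\in U$, let $\mathcal T_u$ be the tree of possible words beginning with $u$, with an extra root above $u$. Let $p(w)$ be the probability that $u$ is continued to $w$. The chain is irreducible and is not a deterministic cycle, so every path of $|U|$ steps meets a branching state. This gives (2).

Grow these trees independently with unit speeds. Let $Q(w,\cdot)$ be the law of the $r$ letters following $w$. Give each node an independent *tail* $\xi_w\sim Q(w,\cdot)$ and the cost
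$$\kappa_w=-\log p(w)-\log Q(w,\xi_w)=-\log p(w)+O(1).$$
*Stack $u$* lists the pairs $(w,\xi_w)$ of $\mathcal T_u$ in order of arrival.

Let $u_k$ be the $r$ letters of the text starting at the first letter of phrase $k$. Given the text through $u_k$, we know whether phrase $k$ is shorter than $r$. There are only $O(1)$ such short phrases in total. In every other case, the Markov property shows that the pair (phrase $k$, $u_{k+1}$) has the conditional law of the next unused item of stack $u_k$. We may therefore generate the text from the stacks, using separate randomness after short phrases.

Define
$$N_{ub}(x)=\#\{w\in\mathcal T_u:S_w\le x,\ \xi_w=b\},\qquad N_u=\sum_bN_{ub},\qquad K_u(x)=\sum_{w\in\mathcal T_u,\ S_w\le x}\kappa_w,$$
always omitting the extra root. After $k$ phrases, let $x_u$ be the arrival time of the last used item of stack $u$, or $0$ if there is none. Then
$$\begin{gathered}\sum_uN_u(x_u)=k+O(1),\qquad N_b(x_b)=\sum_uN_{ub}(x_u)+O(1),\\ I_k=\sum_uK_u(x_u)+O(1).\end{gathered}\tag{6}$$
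The second identity compares the occurrences of $b$ in $u_1,\dots,u_k$ and in $u_2,\dots,u_{k+1}$. The third is the chain rule for $\iota_{L_k+r}$.

### 3.2 One stack

Let $n_{ub}=\mathbb EN_{ub}$ and $\gamma_u=\mathbb EK_u$. Then
$$n'_{ub}(x)=\mathbb E\langle Q(\cdot,b)\rangle_x,\qquad \gamma'_u(x)=\mathbb E\langle\psi\rangle_x\quad\text{with }\psi(w)=\mathbb E\kappa_w.$$
By Lemma 2, both derivatives change by $O(|\log(x/x')|)$ between $x$ and $x'$. Moreover,
$$\sum_bn'_{ub}=1,\qquad\gamma'_u(x)=\log(1+x)+O(1),\qquad n'_{ub}(x)\ge c\quad(x\ge1).\tag{7}$$

The first relation is clear, and the second follows from Lemma 1. For the third, let $v\in V(1/x)$. By irreducibility there is $w\ge v$, at most $|U|$ levels lower, with $Q(w,b)\ge c$. Since $p(w)\asymp1/x$, (3) gives
$$\mathbb P(w\in\partial_x)\ge\mathbb P(S_{w^-}\le x)\,e^{-p(w)x}\ge c.$$
Summing the contributions of these nodes proves the claim.

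For $m\ge1$ put
$$\tilde N_{ub}=N_{ub}-n_{ub},\qquad\tilde N_u(x)=N_u(x)-x,\qquad\tilde K_u=K_u-\gamma_u-\tilde N_u\log m.$$
The last subtraction is a pathwise form of the Poissonized variance correction in [9].

Each of these processes $F$ is a compensated sum of marks plus an integral $\int_0^x(\langle\psi\rangle_s-\mathbb E\langle\psi\rangle_s)\,ds$ to which Lemma 2 applies. By Lemma 1, a mark at time $s$ has $L^q$ norm $O(1+|\log((1+s)/m)|)$. So (5) and Lemma 2 give
$$F^*:=\max_F\sup_{x\le3m}|F(x)|=O_*(\sqrt m),\tag{8}$$
and, for deterministic $a\in[cm,m]$ and large $m$,
$$\sup_{|x-a|\le m^{2/3}}|F(x)-F(a)|=O_*(m^{1/3}).\tag{9}$$

### 3.3 Flow balance and Proposition A

By Brouwer's theorem there is a nonnegative vector $a=a(m)$ with
$$\sum_ua_u=m,\qquad a_b=\sum_un_{ub}(a_u).$$
By (7), $a_b\ge c(m-|U|)$, so $a_b\asymp m$ for large $m$.

**Lemma 3.** For large $m$ and all $x\in[0,\infty)^U$,
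$$|x-a(m)|_1\le\Big|\sum_ux_u-m\Big|+C\sum_b\Big|x_b-\sum_un_{ub}(x_u)\Big|.$$

*Proof.* Put $y=x-a$. Let $P_{ub}$ be the average of $n'_{ub}$ between $a_u$ and $x_u$. At least half of this interval lies in $[1,\infty)$, so $P$ is stochastic with entries at least some $c'>0$. Subtracting $c'$ from every entry shows that, with $\eta=c'|U|$,
$$|yP|_1\le(1-\eta)|y|_1+\eta\Big|\sum_uy_u\Big|.$$
Now use $(y-yP)_b=x_b-\sum_un_{ub}(x_u)$ and $|y|_1\le|yP|_1+|y-yP|_1$. ∎

In particular, $a(m)$ is unique and Lipschitz for large $m$. Define
$$\Phi(m)=\sum_u\gamma_u(a_u(m)).$$
The derivatives $a'_u$ are bounded and sum to $1$, so (7) gives $\Phi'(m)=\log m+O(1)$.

Let $m\le k\le2m$. Outside an event of exponentially small probability, $N_u(3m)>2m$ for all $u$, and hence all $x_u\le3m$. Then (6) and Lemma 3 give $|x-a(k)|_1\le C(1+F^*)$. Also, by (6),
$$I_k-k\log m=\sum_u\big(\gamma_u(x_u)-x_u\log m+\tilde K_u(x_u)\big)+O(\log m).\tag{10}$$
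By (7) and $a_u(k)\asymp m$, the average of $|\gamma'_u-\log m|$ between $a_u(k)$ and $x_u$ is bounded. Thus $|I_k-\Phi(k)|\le C(F^*+\log m)$ for all these $k$. By (8), this proves Proposition A for (M). ∎

### 3.4 Proof of Proposition B

**Linearization.** Let $k=m+o_P(\sqrt m)$, $a=a(m)$ and $y=x-a$. By (6), (8) and Lemma 3, $y=O_P(\sqrt m)$. Set
$$P_{ub}=n'_{ub}(a_u),\qquad e_u=\gamma'_u(a_u)-\log m=O(1).$$
In (6) and (10), expand the means to first order at $a$. The error is $O_P(1)$, by the regularity of the derivatives. By (9), we may evaluate the centred processes of stack $u$ at $a_u$. Up to errors $o_P(\sqrt m)$, we obtain
$$\sum_uy_u=-\sum_u\tilde N_u,\qquad(y-yP)_b=\sum_u\tilde N_{ub}-\tilde N_b,\qquad I_k-\Phi(k)=y\cdot e+\sum_u\tilde K_u.$$
The last relation also uses $\Phi(k)-\Phi(m)=(k-m)\log m+o_P(\sqrt m)$.

Since $P_{ub}\ge c$, the vectors $P^je$ converge to a constant vector $\lambda\mathbf 1$ at a uniform geometric rate. Thus $\beta=\sum_{j\ge0}(P^je-\lambda\mathbf 1)$ is bounded, and $e=\lambda\mathbf 1+\beta-P\beta$. It follows that
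$$y\cdot e=\lambda\sum_uy_u+(y-yP)\cdot\beta.$$
Hence $I_k-\Phi(k)=\Gamma_m+o_P(\sqrt m)$, where $\Gamma_m$ is the centred version of
$$\sum_u\sum_{w\in\mathcal T_u}\omega_w\mathbf 1\{S_w\le a_u\},\qquad\omega_w=\kappa_w-\log m-\lambda-\beta_u+\beta_{\xi_w}.$$
By (8), $\Gamma_m=O_*(\sqrt m)$.

**Variance lower bound.** We have $\omega_w=-\log(mp(w))+O(1)$. Fix $\varepsilon>0$ such that $\omega_w\ge1$ whenever $p(w)\le\varepsilon/m$.

In one tree $\mathcal T_u$, consider the subtrees rooted at the nodes $v\in V(\varepsilon/m)$. There are at least $m/\varepsilon$ of them. Given all variables outside these subtrees, their contributions are independent. The contribution at $v$ is $0$ if $S_v>a_u$, and at least $1$ otherwise.

By (3), the event $S_{v^-}\le a_u/2$ has probability at least $c$. On this event both alternatives have conditional probability at least $c$, because $p(v)a_u\asymp1$. So the expected conditional variance of $\Gamma_m$ is at least $cm$.

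**Normality.** Now cut every tree at $V(m^{-1/4})$. The nodes above the cuts contribute $O(m^{1/4}\log m)$. For $v$ in the cut of $\mathcal T_u$, put
$$A_v=\sum_{w\ge v}\omega_w\mathbf 1\{S_w-S_{v^-}\le a_u\}.$$
These variables are independent. After shifting time by $S_{v^-}$ and multiplying it by $p(v)$, the subtree at $v$ is a copy of one of the stacks, independent of $S_{v^-}$.

In that copy, $A_v$ differs from the true contribution by the marks in a time interval of length at most $H_{v^-}$. These marks are $O_*(\log m)$ by Lemma 1. By (3) and (5), the difference has $L^2$ norm $O(\log m)$. Therefore
$$\Big\|\Gamma_m-\sum_v(A_v-\mathbb EA_v)\Big\|_2=O(m^{1/4}\log m).$$

Apply (8) to the copy, with $mp(v)$ in place of $m$. This gives $\mathbb E(A_v-\mathbb EA_v)^4\le C(mp(v))^2$. The fourth moments thus sum to $O(m^{7/4})$, while the total variance has order $m$. Lyapunov's theorem completes the proof. ∎

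## 4. Gibbs sources

With infinite memory there is no finite system of independent stacks. Instead we couple the parsing to a tree with deterministic speeds, and replace Lemma 3 by a contraction on the space of rays.

### 4.1 The coupling

For a function of the past, use the Hölder norm
$$\|\varphi\|=\sup|\varphi|+\sup_k\theta^{-k}\operatorname{var}_k\varphi,$$
where $\operatorname{var}_k$ is the largest difference between pasts sharing their last $k$ letters.

Let $P_y(w)$ be the probability that the word $w$ follows $y$. Fix a past $y_*$, and put
$$p(w)=P_{y_*}(w),\qquad f_w(y)=P_y(w)/p(w).$$
These weights satisfy (2). The $j$th letter of $w$ contributes a term of norm $O(\theta^j)$ to $\log f_w$. Hence $c\le f_w\le C$.

Call a family of functions $G=(G_w)$ *regular* if
$$\|G_w\|\le C,\qquad\|G_w-G_{w^-}\|\le C\theta^{|w|}.$$
The families $(f_w)$ and $(f_w\log f_w)$ are regular. A regular family has a limit $G_z$ along each ray. For every $y$, we have $\int f_z(y)\,p(dz)=1$, and $\sum_wp(w)f_w(y)=1$ over every frontier.

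Run the parsing in continuous time, with $Y_s$ the current past. Use the speeds $f_w(Y_s)$, and append $w$ to $Y$ when $w$ arrives. By memorylessness, each frontier word arrives at rate $P_{Y_s}(w)$. So this generates the LZ78 phrases at the times of a rate-one Poisson process.

Using the *same* variables $E_w$, grow a second tree with speeds $\nu_s(f_w)$, where the $\nu_s$ are deterministic probability measures on pasts. Mark its quantities with bars. For a family $\Psi=(\Psi_w)$, define
$$B_z(s;\Psi)=\int_0^s\Psi_{w_z(x)}(Y_x)\,dx,\qquad\bar B_z(s;\Psi)=\int_0^s\nu_x(\Psi_{\bar w_z(x)})\,dx.$$
Let $B$ and $\bar B$ be their integrals against $p(dz)$.

We now choose $\nu$. Put $\Psi^\varphi_w(y)=f_w(y)\varphi(yw)$. Take $\nu_s=\nu_{\lfloor s\rfloor}$, $\nu_0=\delta_{y_*}$ and
$$\nu_{k+1}(\varphi)=\mathbb E\big[\bar B(k+1;\Psi^\varphi)-\bar B(k;\Psi^\varphi)\big].\tag{11}$$
The right side defines a probability measure and involves only $\nu_0,\dots,\nu_k$. The resulting speeds satisfy the hypotheses of Lemma 2.

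### 4.2 The occupation measure

Let $D_s(\varphi)=\int_0^s(\varphi(Y_x)-\nu_x(\varphi))\,dx$. Fix $t\ge1$ and $q\ge2$. For a process $F$ write $[F]=\|\sup_{s\le t}|F_s|\|_q$, and let $\mathcal O(a)$ denote a process with $[F]\le Ca$. Put
$$\mathfrak D=\sup_{\|\varphi\|\le1}[D(\varphi)]\le2t.$$

**Lemma 4.** We have $\mathfrak D\le C_q\sqrt t$. For every regular $G$, uniformly in $z$,
$$B_z(s;G)-\bar B_z(s;G)=\mathcal O(\sqrt t).$$

*Proof.* **Step 1: comparison on one ray.** Fix $z$, and abbreviate $\tau_j=\tau_{z_j}$. Put
$$W_z(s)=B_z(s;f),\qquad\bar W_z(s)=\bar B_z(s;f).$$
Both have slopes in $[c,C]$, and
$$W_z(\tau_j)=S_{z_j}=\bar W_z(\bar\tau_j).\tag{12}$$
With $\Delta=\sup_{s\le t}|W_z(s)-\bar W_z(s)|$, it follows that
$$|s\wedge\tau_j-s\wedge\bar\tau_j|\le C\Delta\qquad(s\le t).$$
Indeed, if $\tau_j<s\wedge\bar\tau_j$, then $\bar W_z(s\wedge\bar\tau_j)\le W_z(\tau_j)\le\bar W_z(\tau_j)+\Delta$. The other case is symmetric.

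Let $G$ be regular and put $\delta_j=G_{z_{j+1}}-G_{z_j}$. Since $G_{w_z(s)}=G_z-\sum_{j\ge1}\mathbf 1\{s<\tau_j\}\delta_j$, we have
$$B_z(s;G)-\bar B_z(s;G)=D_s(G_z)-\sum_{j\ge1}\Big(D_{s\wedge\tau_j}(\delta_j)+\int_{s\wedge\bar\tau_j}^{s\wedge\tau_j}\nu_x(\delta_j)\,dx\Big).$$
Fix an integer $J$. The terms with $j\le J$ total at most $CS_{z_J}$, whose $L^q$ norm is at most a constant $C_J$. The remaining terms total $\mathcal O(\theta^J(\mathfrak D+\|\Delta\|_q))$. Here and below, only $C_J$ depends on $J$.

Taking $G=f$ and one sufficiently large $J$ gives $\|\Delta\|_q\le C(1+\mathfrak D)$. Consequently, for every $J$ and every regular $G$,
$$B_z(s;G)-\bar B_z(s;G)=D_s(G_z)+\mathcal O(\epsilon_J),\qquad\epsilon_J=C_J+\theta^J\mathfrak D.\tag{13}$$

Next let $(a_w)$ be scalars. Let $v_z(x)$ be the frontier node on $z$ at time $x$ for unit speeds. By (12), $w_z(s)=v_z(W_z(s))$, and likewise with bars. A change of variables gives
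$$B_z(s;af)-\bar B_z(s;af)=\int_{\bar W_z(s)}^{W_z(s)}a_{v_z(x)}\,dx=(W_z(s)-\bar W_z(s))\sum_wK_{z,s}(w)a_w.\tag{14}$$
Here $K_{z,s}$ is the law of $v_z(x)$ for $x$ uniform between the two endpoints. It is a random probability measure that does not depend on $(a_w)$.

**Step 2: flow balance.** Let $\|\varphi\|\le1$. The sums of $\varphi(Y_{x-})$ and of $\varphi(Y_x)$ over arrival times $x\le s$ differ by at most $2$. Their compensators are $\int_0^s\varphi(Y_x)\,dx$ and $B(s;\Psi^\varphi)$. So (5) gives
$$\int_0^s\varphi(Y_x)\,dx=B(s;\Psi^\varphi)+\mathcal O(\sqrt t).$$
By (11), and Lemma 2 applied at each time $x$ to the bounded function $w\mapsto\nu_x(\Psi_w^\varphi)$,
$$\int_0^s\nu_x(\varphi)\,dx=\mathbb E\bar B(s;\Psi^\varphi)+O(1)=\bar B(s;\Psi^\varphi)+\mathcal O(\sqrt t).$$

Write $\Psi^\varphi_w=\varphi(y_*w)f_w+G_w$. Then $\|G_w\|\le C\theta^{|w|}$, so $G$ is regular with $G_z=0$. Subtract the last two displays, and use (14), together with (13) for $G$ and for $f$. We obtain
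$$D_s(\varphi)=\int D_s(f_z)\sum_wK_{z,s}(w)\varphi(y_*w)\,p(dz)+\mathcal O(\sqrt t+\epsilon_J).\tag{15}$$

**Step 3: contraction.** Apply (15) to $\varphi=f_{z'}$, whose norm is bounded uniformly in $z'$. The kernel
$$k_s(z,z')=\sum_wK_{z,s}(w)f_{z'}(y_*w)$$
is at least $c$ and has integral $1$ against $p(dz')$. Also $\int D_s(f_z)\,p(dz)=D_s(1)=0$, so we may replace $k_s$ by $k_s-c$.

Take absolute values and integrate over $z'$. For $d_s=\int|D_s(f_z)|\,p(dz)$, this gives
$$d_s\le(1-c)d_s+\mathcal O(\sqrt t+\epsilon_J),$$
where Minkowski's inequality bounds the integrated error. Thus $[d]\le C(\sqrt t+\epsilon_J)$. Returning to (15),
$$\mathfrak D\le C(\sqrt t+C_J+\theta^J\mathfrak D).$$
Choose $J$ with $C\theta^J\le1/2$. This proves the first claim, and (13) gives the second. ∎

### 4.3 Proposition A for (G)

Since $c\le f_w\le C$, conditioning on the initial past changes $\iota_n$ by $O(1)$. So, up to $O(1)$, $I_k$ is the sum of the costs $-\log P_{Y_{s-}}(w)$ of the first $k$ arrivals. Put
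$$\Xi_w=-f_w\log(p(w)f_w),\qquad\Phi(s)=\mathbb E\bar B(s;\Xi).$$
Lemma 1 gives $\Phi'(s)=\log(1+s)+O(1)$. We have $\sup|\Xi_w-\Xi_{w^-}|\le C(1+|w|\theta^{|w|})\le C$, so Lemma 2 gives
$$\sup_{s\le3m}|\bar B(s;\Xi)-\Phi(s)|=O_*(\sqrt m).\tag{16}$$

To compare $B$ with $\bar B$, write
$$\Xi_w=f_w\log m-f_w\log f_w+a_wf_w,\qquad a_w=-\log(mp(w)),$$
and let $s$ range over $[m/2,3m]$. The first term contributes $s\log m$ to both $B$ and $\bar B$. The second is regular, so Lemma 4 applies. For the third, $a_w$ is monotone along rays, and so (14) is bounded in absolute value by
$$\sup_{s\le3m}|W_z(s)-\bar W_z(s)|\cdot\big(|a_{v_z(cm)}|+|a_{v_z(Cm)}|\big).$$
This is $O_*(\sqrt m)$ by Lemmas 1 and 4 and Cauchy–Schwarz. With (16), we get
$$\sup_{m/2\le s\le3m}|B(s;\Xi)-\Phi(s)|=O_*(\sqrt m).$$

The sum of the marks "cost minus $\log m$" has compensator $B(s;\Xi)-s\log m$. By Lemma 1 and (5), the supremum of its martingale part on $[0,3m]$ is $O_*(\sqrt m)$.

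Let $t_k$ be the $k$th arrival time. Outside an event of exponentially small probability, $t_k\in[m/2,3m]$ for all $m\le k\le2m$. Uniformly over these $k$,
$$I_k-k\log m=\Phi(t_k)-t_k\log m+O_*(\sqrt m).$$
Finally, $\Phi(s)-s\log m$ has bounded slope on $[m/2,3m]$, and $\max_{k\le2m}|t_k-k|=O_*(\sqrt m)$. So we may replace $t_k$ by $k$. ∎

## 5. Proofs of the theorems

### 5.1 The information process

We recall the classical martingale decomposition. Let $y$ be the current $r$-block in (M), or the current past in (G). In both cases write $g(a|y)$ for the next-letter law and $ya$ for the next state. Let $\mathcal L$ be the transition operator, and let $\varphi_0(y)$ be the entropy of $g(\cdot|y)$.

The equation $\chi-\mathcal L\chi=\varphi_0-h$ has a solution. In (M) this follows from irreducibility. In (G), $\mathcal L^j\varphi$ converges exponentially in Hölder norm to its stationary mean, by the Ruelle–Perron–Frobenius theorem [12]. This gives a Hölder solution.

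The increments $-\log g(a|y)-h+\chi(ya)-\chi(y)$ are bounded and conditionally centred. Hence
$$\iota_n=hn+Z_n+O(1)$$
for a centred martingale $Z_n=O_*(\sqrt n)$. The same decomposition, applied to the conditional variance, shows that the predictable variation of $Z_n$ is $\sigma^2n+o(n)$ almost surely. If $\sigma>0$, the CLT and the law of the iterated logarithm for martingales with bounded increments [13] give
$$Z_n/\sqrt n\to\mathcal N(0,\sigma^2),\qquad\limsup Z_n/\sqrt{2n\log\log n}=\sigma\quad\text{a.s.}$$

If $\sigma=0$, the conditional variance has stationary mean zero. It is continuous and the stationary law has full support, so $Z\equiv0$. In (G) this means $g(a|y)=e^{-h+\chi(ya)-\chi(y)}$, whence
$$e^{\chi(y)}=e^{-hj}\sum_{|w|=j}e^{\chi(yw)}.$$
Comparing two pasts as $j\to\infty$ shows that $\chi$ is constant. The source is then uniform and memoryless. Thus *every source with $\sigma=0$ belongs to (M)*.

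### 5.2 Inversion

Modify $\Phi$ on a bounded interval so that it is a bijection of $[0,\infty)$ with slope at least $c$. Put
$$m_n=\Phi^{-1}(hn)\sim hn/\log n,\qquad T_n=\iota_n-\Phi(M_n).$$
Phrases are distinct, so $M_n\le Cn/\log n$. Also $I_{M_n}\le\iota_n\le I_{M_n+1}$. Proposition A therefore gives
$$\max_{j\le n}|T_j|=O_*\big(\sqrt{n/\log n}\big).\tag{17}$$

For $0\le x\le Cm_n$, the average of $\Phi'$ between $x$ and $m_n$ is $\log m_n+O(1)$. Consequently
$$(M_n-m_n)\Big(\log\frac n{\log n}+O(1)\Big)=\iota_n-hn-T_n.\tag{18}$$
In particular,
$$M_n-m_n=O_*(\sqrt n/\log n).\tag{19}$$
By (19), the $O(1)$ term in (18) contributes only $O_*(\sqrt n/\log n)$. Subtracting expectations now proves (1).

Apply (17) with $q=8$ along $n=2^i$. The Borel–Cantelli lemma gives $T_n=o(\sqrt n)$ almost surely. Taking expectations in (18) gives $(\mathbb EM_n-m_n)\log n=o(\sqrt n)$. So (18) and Section 5.1 prove the law of the iterated logarithm.

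If $\sigma>0$, then (1) and Section 5.1 give the CLT, convergence of all moments, and $\operatorname{Var}M_n\sim\sigma^2n/\log^2n$.

Now consider any source in (M). By (19), both $M_n$ and $M_n+1$ equal $m_n+o_P(\sqrt{m_n})$. Applying Proposition B to both gives
$$T_n=\Gamma_{m_n}+o_P(\sqrt{m_n}).\tag{20}$$
Since $T_n$ and $\Gamma_{m_n}$ are $O_*(\sqrt{m_n})$, the error is $o(\sqrt{m_n})$ in every $L^q$.

If $\sigma=0$, then $\iota_n-hn=O(1)$, and (18) and (20) give
$$(M_n-m_n)\log n=-\Gamma_{m_n}+o(\sqrt{m_n})\quad\text{in every }L^q.$$
This proves the CLT with all moments, and
$$\operatorname{Var}M_n\sim\frac{\operatorname{Var}\Gamma_{m_n}}{\log^2n}\asymp\frac n{\log^3n}.$$
Theorem 1 is proved. ∎

For Theorem 2, note that $\ell-\Phi$ has bounded increments on the integers. By (19),
$$R_n=(\ell-\Phi)(M_n)-T_n+O(\log n)=(\ell-\Phi)(\lfloor m_n\rfloor)-T_n+O_*(\sqrt n/\log n).$$
The first claim follows from (17). The remaining claims follow from (20) and Proposition B. ∎
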